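\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\defas}{\coloneqq}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SM}{\mathcal{S}_M}
\newcommand{\Y}[1]{\mathcal{Y}_{h(#1)}}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wc}{W^{\mathrm{cpl}}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\haus}{\mathcal{H}^{d-1}}
\newcommand{\tdot}{\mathbin{\vdots}}
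\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand*{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sym}{sym}

\title[Time discretization in nonlinear thermoviscoelasticity]{Time discretization in nonlinear thermoviscoelasticity: An elementary convergence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the staggered schemes studied by Badal, Friedrich, Hor\'ak, Kru\v{z}\'ik, and Machill converge to weak solutions of quasi-static thermoviscoelasticity at large strains. The frame-indifferent scheme and its linearized variant are treated together, without geometric rigidity, matrix roots, or a chain rule for the energy. The original hypothesis on moving Dirichlet data needs a correction. We replace it by the estimate on which the original proof rests, verify this estimate for several classes of data, and show that it can be dropped for short times.
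\end{abstract}

\maketitle

\section{Introduction}

When a viscoelastic solid is deformed slowly, the forces balance at every instant and the work of the viscous stress is turned into heat. For a Kelvin--Voigt material of second grade with reference configuration $\Omega\subset\R^d$, the deformation $y$ and the temperature $\theta$ then obey
\begin{equation}\label{system}
\begin{aligned}
-\diver\big(\partial_F W(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y,\theta)-\diver\partial_G H(\nabla^2y)\big)&=f,\\
\partial_t\Win(\nabla y,\theta)-\diver\big(\mathcal K(\nabla y,\theta)\nabla\theta\big)&=2R+\partial_F\Wc:\partial_t\nabla y .
\end{aligned}
\end{equation}
Here $W=\Wel+\Wc$ is the free energy, $\Win$ the thermal part of the internal energy, and $H$ a convex strain-gradient energy. Because of frame indifference, the viscous potential $R$ controls only the rate of $(\nabla y)^T\nabla y$.

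Weak solutions were first constructed by \textsc{Mielke and Roub\'i\v{c}ek} \cite{MR}, who applied a staggered scheme to a regularized system. \textsc{Badal, Friedrich, and Kru\v{z}\'ik} \cite{BFK} removed the regularization. Both schemes linearize the strain increment, so that a rigid rotation dissipates energy at the discrete level. Isothermal schemes without this defect appear in \cite{Machill,MOS}. \textsc{Badal, Friedrich, Hor\'ak, Kru\v{z}\'ik, and Machill} \cite{BFHKM} recently introduced such a scheme for \eqref{system}. Their main result \cite[Theorem~2.2]{BFHKM} asserts that it converges, as does the scheme of \cite{BFK}, under time-dependent Dirichlet conditions.

We give a simpler proof of this convergence. The two schemes differ only in the value of a parameter $\lambda\in\{0,1\}$ and are handled by one argument. Three steps change in substance.

First, the strain rates are controlled in \cite{BFHKM,Machill} by the nonlinear Korn inequality of \textsc{Ciarlet and Mardare} \cite{CM}, which rests on the rigidity theorem of \textsc{Friesecke, James, and M\"uller} \cite{FJM}. We need neither. Deformations of bounded energy form a compact subset of $C^1$. For nearby deformations the linear Korn inequality suffices, and for distant ones Liouville's theorem does.

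Second, we estimate the coupling energy by a Taylor expansion instead of matrix roots. Its leading term grows linearly with the energy. The remainder has a worse constant, but this only affects the admissible step size.

Third, strong convergence of the strain rates is derived in \cite{BFHKM,BFK,MR} from an energy identity, which requires the chain rule for semiconvex functionals in \cite[Proposition~3.6]{MR}. We only use that $H$ lies above its tangents, once backward in time for the discrete solutions and once forward in time for the limit. The forward step is one half of the usual difference-quotient proof of the chain rule, cf.\ \cite[Lemme~3.3]{Brezis}.

The other ingredients are known, and we include short proofs of them. They are the determinant bound of \textsc{Healey and Kr\"omer} \cite{HK}, the argument of \cite{BFK} for the sign of the temperature, the test functions of \textsc{Boccardo and Gallou\"et} \cite{BG} as used in \cite{MR}, and Minty's trick.

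One hypothesis of \cite{BFHKM} cannot be adopted as printed. The Dirichlet datum $h(t)$ is required there to be a bijection of $\R^d$ of class $W^{2,p}(\R^d;\R^d)$ with $p>d$, but all functions in this class are bounded. If the condition is read locally, the comparison estimate in the proof of \cite[Proposition~4.1]{BFHKM} can fail, see Remark~\ref{rem:example}. We keep all constitutive assumptions and state that estimate as condition~\ref{B}. Thus our theorem applies whenever the estimate used in \cite{BFHKM} is valid. We verify \ref{B} for fixed and affinely moving data, such as the rigid rotations considered in \cite{BFHKM}, and for all data allowed by the local reading if the growth exponents of $\Wel$ are large. For short times \ref{B} is not needed. We do not prove convergence for general non-affine data, long times, and small growth exponents simultaneously, and we do not know whether it holds in that case.

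Section~\ref{sec:model} contains the model and the result, and Section~\ref{sec:prelim} some static estimates. The theorem is proved in Sections~\ref{sec:discrete} and~\ref{sec:limit}. Condition \ref{B} is examined in Section~\ref{sec:boundary}.

\medskip
\noindent\textbf{Notation:} We write $\cdot$, $:$, and $\tdot$ for the scalar products of tensors of order one, two, and three, and $V[A]\defas VA:A$ for a tensor $V$ of order four. A subscript $+$ indicates nonnegative functions. For $F,Z\in\R^{d\times d}$ we set
\[
e_F(Z)\defas F^TZ+Z^TF .
\]
Constants $c,C>0$ depend only on the data, unless a subscript shows a further dependence. Apart from the standard embedding and interpolation theorems, we use two classical facts. One is Korn's second inequality $\|v\|_{H^1}\le C(\|\sym\nabla v\|_{L^2}+\|v\|_{L^2})$ on bounded Lipschitz domains \cite{Nitsche}. The other is that, on a connected open set, an $H^1$ map with skew-symmetric gradient is affine, and so is a $C^1$ map with gradient in $SO(d)$ (Liouville's theorem).

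\section{The model}\label{sec:model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Its boundary $\Gamma$ is split into Borel sets $\Gamma_D$ and $\Gamma_N$ with $\haus(\Gamma_D)>0$. We fix $p>d$ and $T>0$, and put $I\defas[0,T]$, $Q\defas I\times\Omega$, and $\alpha\defas1-d/p$. The Dirichlet datum satisfies
\[
h\in W^{1,\infty}(I;W^{2,p}(\Omega;\R^d)),\qquad \inf\nolimits_Q\det\nabla h>0 .
\]

\subsection{The variational setting}
The following assumptions are those of \cite{BFHKM}, with constants $0<c_0<C_0$.

\smallskip
\noindent\textbf{Mechanical energy and coupling energy:} Let $q\ge\frac{pd}{p-d}$ and $r\ge\frac{2dq}{q-2}$. Note that $q>2$ and $r>2d\ge4$. The densities $\Wel\colon GL^+(d)\to\R_+$, $H\colon\R^{d\times d\times d}\to\R_+$, and $\Wc\colon GL^+(d)\times\R_+\to\R$ are invariant under left multiplication by $SO(d)$ and satisfy:
\begin{enumerate}[label=(A.\arabic*)]
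\item\label{Wlow} $\Wel(F)=W_1(F)+W_2(\det F)$ with $W_1,W_2$ of class $C^2$, $W_1(F)\ge c_0|F|^r-C_0$, and $W_2(a)\ge c_0a^{-q}$.
\item\label{Wlip} $|W_1(F)-W_1(\tilde F)|\le C_0(1+|F|^{r-1}+|\tilde F|^{r-1})|F-\tilde F|$ and\\ $|W_2(a)-W_2(b)|\le C_0(1+a^{-q-1}+b^{-q-1})|a-b|$.
\item\label{H} $H$ is convex and $C^1$, $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$, and $|\partial_GH(G)|\le C_0|G|^{p-1}$.
\item\label{Creg} $\Wc$ is continuous, of class $C^2$ for $\theta>0$, and $\Wc(\cdot,0)=0$.
\item\label{Clip} $|\Wc(F,\theta)-\Wc(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$.
\item\label{Cder} $|\partial_F^2\Wc|\le C_0$, \ $|\partial_{F\theta}\Wc|\le C_0\frac{1+|F|}{\max\{\theta,1\}}$, \ and \ $c_0\le-\theta\partial_\theta^2\Wc\le C_0$ for $\theta>0$.
\end{enumerate}
We define
\begin{gather*}
\G(y)\defas\int_\Omega H(\nabla^2y)\di x,\qquad \M(y)\defas\G(y)+\int_\Omega\Wel(\nabla y)\di x,\\
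\Y t\defas\{y\in W^{2,p}(\Omega;\R^d)\colon y=h(t)\text{ on }\Gamma_D,\ \det\nabla y>0\text{ in }\Omega,\ \M(y)<\infty\}.
\end{gather*}
Moreover, $W\defas\Wel+\Wc$ and $\Win\defas\Wc-\theta\partial_\theta\Wc$. By \ref{Creg}--\ref{Cder}, $\Win$ extends continuously by $0$ to $\theta=0$, and
\begin{equation}\label{Win}
c_0\le\partial_\theta\Win\le C_0,\qquad c_0\theta\le\Win\le C_0\theta,\qquad|\partial_F\Win|\le C(1+|F|).
\end{equation}
The derivative of $\Wc$ with respect to $F^TF$ is $S(F,\theta)\defas\frac12F^{-1}\partial_F\Wc(F,\theta)$. It is symmetric by frame indifference, so that
\begin{equation}\label{S}
S(F,\theta):e_F(Z)=\partial_F\Wc(F,\theta):Z .
\end{equation}

\noindent\textbf{Dissipation and heat conduction:} The viscosity tensor $V$ is a continuous function on $\R^{d\times d}_{\rm sym}\times\R_+$ with $V_{ijkl}=V_{jikl}=V_{klij}$ and $c_0|A|^2\le\frac12V[A]\le C_0|A|^2$ for symmetric $A$. We set
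\[
R(F,\dot F,\theta)\defas\tfrac12V(F^TF,\theta)[e_F(\dot F)],\qquad\text{so that}\qquad\partial_{\dot F}R=2F\,\big(Ve_F(\dot F)\big).
\]
The conductivity is $\mathcal K(F,\theta)\defas\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K$ is continuous and symmetric with eigenvalues in $[c_0,C_0]$.

\smallskip
\noindent\textbf{Data and weak solutions:} Let $f\in W^{1,1}(I;L^2(\Omega;\R^d))$, $g\in W^{1,1}(I;L^2(\Gamma_N;\R^d))$, $\theta_\flat\in L^2(I;L^2_+(\Gamma))$, $\kappa\ge0$, $y_0\in\Y0$, and $\theta_0\in L^2_+(\Omega)$. The loads define $\ell\in W^{1,1}(I;H^1(\Omega;\R^d)^*)$ by $\langle\ell,z\rangle\defas\int_\Omega f\cdot z\di x+\int_{\Gamma_N}g\cdot z\di\haus$.

\begin{definition}[Weak solutions]\label{def:weak}
Let $y\in L^\infty(I;W^{2,p})\cap H^1(I;H^1)$ with $y(0)=y_0$ and $y=h$ on $I\times\Gamma_D$, and let $0\le\theta\in L^1(I;W^{1,1})$. Write $F=\nabla y$ and $\dot F=\partial_t\nabla y$. The pair $(y,\theta)$ is a \emph{weak solution} if
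\begin{equation}\label{weakmech}
\int_Q\partial_GH(\nabla^2y)\tdot\nabla^2z+\big(\partial_FW(F,\theta)+\partial_{\dot F}R(F,\dot F,\theta)\big):\nabla z\di x\di t=\int_I\langle\ell,z\rangle\di t
\end{equation}
for all $z\in C^\infty(\ol Q;\R^d)$ vanishing on $I\times\Gamma_D$, and
\begin{multline}\label{weakheat}
\int_Q\mathcal K(F,\theta)\nabla\theta\cdot\nabla\varphi-\big(2R(F,\dot F,\theta)+\partial_F\Wc(F,\theta):\dot F\big)\varphi-\Win(F,\theta)\partial_t\varphi\di x\di t\\
+\kappa\int_I\int_\Gamma(\theta-\theta_\flat)\varphi\di\haus\di t=\int_\Omega\Win(\nabla y_0,\theta_0)\varphi(0)\di x
\end{multline}
for all $\varphi\in C^\infty(\ol Q)$ with $\varphi(T)=0$.
\end{definition}

\subsection{Discretization in time}
Fix $\lambda\in\{0,1\}$ and define the strain increment
\begin{equation}\label{E}
E(F_1,F_2)\defas e_{F_1}(F_2-F_1)+\lambda(F_2-F_1)^T(F_2-F_1).
\end{equation}
Let $T/\tau\in\mathbb N$, and let $\ell^k$ and $\theta_\flat^k$ be the means of $\ell$ and $\theta_\flat$ over $((k-1)\tau,k\tau)$. The iterates $(y^k,\theta^k)$ start from $(y^0,\theta^0)=(y_0,\theta_0)$. We suppress their dependence on $\tau$ and abbreviate
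\begin{gather*}
F^k\defas\nabla y^k,\qquad w^k\defas\Win(F^k,\theta^k),\qquad E^k\defas E(F^{k-1},F^k),\\
V^k\defas V\big((F^{k-1})^TF^{k-1},\theta^{k-1}\big),\qquad S^k\defas S(F^{k-1},\theta^{k-1}),\qquad\mathcal K^k\defas\mathcal K(F^{k-1},\theta^{k-1}).
\end{gather*}
In the \emph{mechanical step}, $y^k$ is chosen as any minimizer over $\Y{k\tau}$ of
\begin{multline}\label{mechstep}
\mathcal J_k(y)\defas\M(y)+\frac1{2\tau}\int_\Omega V^k[E(F^{k-1},\nabla y)]\di x\\
+\int_\Omega\Wc(\nabla y,\theta^{k-1})-\Wc(F^{k-1},\theta^{k-1})\di x-\langle\ell^k,y-y^{k-1}\rangle .
\end{multline}
In the \emph{thermal step}, $\theta^k$ minimizes over $H^1_+(\Omega)$ the functional
\begin{equation}\label{thermstep}
\mathcal T_k(\theta)\defas\int_\Omega\Big(\frac1\tau\int_0^\theta\Win(F^k,\vartheta)\di\vartheta+\frac12\mathcal K^k\nabla\theta\cdot\nabla\theta-\Big(\frac{w^{k-1}}\tau+\Xi^k\Big)\theta\Big)\di x+\frac\kappa2\int_\Gamma(\theta-\theta^k_\flat)^2\di\haus
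\end{equation}
with the heat source
\[
\Xi^k\defas\tau^{-2}V^k[E^k]+\tau^{-1}S^k:E^k .
\]
For $\lambda=1$ we have $E(F_1,F_2)=F_2^TF_2-F_1^TF_1$. Up to an additive constant in \eqref{mechstep}, this gives the frame-indifferent scheme (V.1), ($\mathrm V^h$.1) of \cite{BFHKM}. For $\lambda=0$ we obtain, by \eqref{S}, the scheme (V.2), ($\mathrm V^h$.2).

For any sequence $(a^k)$ and $t\in((k-1)\tau,k\tau)$ we set $\ol a_\tau(t)\defas a^k$ and $\ul a_\tau(t)\defas a^{k-1}$. The piecewise affine interpolation is denoted by $\hat a_\tau$. This applies also to $h^k\defas h(k\tau)$.

\subsection{Main result}
For long times we have to bound the work done by the moving boundary.
\begin{enumerate}[label=(B)]
\item\label{B} There is $L>0$ with the following property. If $0<\eps\le1/L$, $t\in[0,T-\eps]$, and $y\in\Y t$, then some $\tilde y\in\Y{t+\eps}$ satisfies
\begin{equation}\label{transport}
|\nabla\tilde y-\nabla y|\le L\eps|\nabla y|\quad\text{in }\Omega,\qquad\M(\tilde y)\le\M(y)+L\eps\,(1+\M(y)).
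\end{equation}
\end{enumerate}
For time-independent data one takes $\tilde y=y$. The proof of \cite[Proposition~4.1]{BFHKM} relies on \eqref{transport} for $\tilde y=h(t+\eps)\circ h(t)^{-1}\circ y$. Sufficient conditions are given in Proposition~\ref{prop:B}.

\begin{theorem}[Convergence of the schemes]\label{thm:main}
Let $\lambda\in\{0,1\}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The iterates $y^k$ and $\theta^k$, $k\le T/\tau$, exist for every step size.
\item Assume {\rm\ref{B}}. Every sequence of discrete solutions with $\tau\to0$ has a subsequence converging to a weak solution $(y,\theta)$, in the sense that
\begin{align}
\hat y_\tau,\ol y_\tau,\ul y_\tau&\to y\ \text{ in }L^\infty(I;W^{1,\infty}),&\partial_t\hat y_\tau&\to\partial_ty\ \text{ in }L^2(I;H^1),\label{convy}\\
\hat\theta_\tau,\ol\theta_\tau,\ul\theta_\tau&\to\theta\ \text{ in }L^s(Q),&\hat\theta_\tau,\ol\theta_\tau,\ul\theta_\tau&\weakly\theta\ \text{ in }L^\varrho(I;W^{1,\varrho})\label{convtheta}
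\end{align}
for all $1\le s<\frac{d+2}d$ and $1\le\varrho<\frac{d+2}{d+1}$.
\item Without {\rm\ref{B}}, there is $T_0\in(0,T]$ such that the conclusion of {\rm(ii)} holds for every time horizon $T'\le T_0$.
\end{enumerate}
\end{theorem}

On $(0,\tau)$ the functions $\hat\theta_\tau$ and $\ul\theta_\tau$ involve $\theta_0$. If $\theta_0\notin W^{1,\varrho}(\Omega)$, they do not belong to $L^\varrho(I;W^{1,\varrho})$, and in the last convergence they are understood to be set to zero on $(0,\tau)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Energy sublevels and the coupling potential}
Since $r>2$, \ref{Wlow} and Poincar\'e's inequality give, for every $\delta>0$,
\begin{equation}\label{sublinear}
\|y\|_{H^1}^2\le\delta\M(y)+C_\delta\qquad\text{for }y\in\Y t,\ t\in I.
\end{equation}
Let $\SM$ be the set of all $y\in\bigcup_{t\in I}\Y t$ with $\M(y)\le M$. The next lemma goes back to \cite{HK}, see also \cite[Theorem~3.1]{MR}.

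\begin{lemma}[Sublevels]\label{lem:sub}
The set $\SM$ is bounded in $W^{2,p}$ and compact in $C^1(\ol\Omega)$. Its elements satisfy $\det\nabla y\ge c_M>0$ on $\ol\Omega$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{sublinear} and \ref{H}. Hence $\det\nabla y$ is bounded in $C^{0,\alpha}(\ol\Omega)$. Let $\delta\ge0$ be its minimum. Integrating over an interior cone of fixed shape with vertex at a minimum point, we get
\[
C_M\ge\int_\Omega(\det\nabla y)^{-q}\di x\ge c\int_0^{\rho_0}(\delta+C_M\rho^\alpha)^{-q}\rho^{d-1}\di\rho .
\]
As $\alpha q\ge d$, the right-hand side tends to infinity for $\delta\to0$. Thus $\delta\ge c_M$. Compactness now follows from the compact embedding $W^{2,p}\subset C^1(\ol\Omega)$, the continuity of $h$, and the weak lower semicontinuity of $\G$.
\end{proof}

\begin{remark}[Condition \ref{B} on sublevels]\label{rem:local}
For any $h$, the property in \ref{B} holds for $y\in\SM$ with a constant $L=L(M)$. Indeed, take $\tilde y=y+h(t+\eps)-h(t)$. By Lemma~\ref{lem:sub}, $|\nabla y|$ is bounded below, and $\M$ is finite and uniformly Lipschitz on $W^{2,p}$-balls of a fixed radius around the points of $\SM$.
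\end{remark}

\begin{lemma}[Coupling potential]\label{lem:cpl}
The functions $\partial_F\Wc$ and $S$ are continuous on $GL^+(d)\times\R_+$, and
\begin{equation}\label{Sbound}
|S(F,\theta)|^2\le C\min\{\theta,1\}\,(1+\Wel(F)).
\end{equation}
For $F_1,F_2$ in a compact set $K\subset GL^+(d)$ and all $\theta\ge0$,
\begin{equation}\label{taylor}
|\Wc(F_2,\theta)-\Wc(F_1,\theta)-S(F_1,\theta):E(F_1,F_2)|\le C_K|F_2-F_1|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\vartheta<\theta$, the gradient of $\Wc(\cdot,\theta)-\Wc(\cdot,\vartheta)$ is at most $C_0(1+|F|)\theta$ by \ref{Cder}. This local Lipschitz bound persists as $\vartheta\to0$. With \ref{Creg} and \ref{Clip} we find $|\partial_F\Wc|\le C(1+|F|)\min\{\theta,1\}$, which also gives continuity at $\theta=0$. Now \eqref{Sbound} follows from Cramer's rule and, as in \cite{BFHKM}, Young's inequality:
\[
|F^{-1}|^2(1+|F|)^2\le C\frac{(1+|F|)^{2d}}{(\det F)^2}\le C(1+|F|)^{\frac{2dq}{q-2}}+C(\det F)^{-q}\le C(1+\Wel(F)).
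\]
If $|F_2-F_1|$ is less than the distance from $K$ to $\{\det=0\}$, then \eqref{taylor} is Taylor's formula combined with \ref{Cder}, \eqref{S}, and \eqref{E}. Otherwise it holds because its left-hand side is bounded, by \ref{Clip} and \eqref{Sbound}.
\end{proof}

\subsection{Korn inequalities}
We begin with the rigid displacement lemma, cf.\ \cite{Ciarlet,LNP}. The remark on the rank in its proof is also used in \cite{BFHKM,DNP}.

\begin{lemma}[Rigid displacements]\label{lem:rigid}
Let $y\in\SM$, and let $u\in H^1(\Omega;\R^d)$ vanish $\haus$-a.e.\ on $\Gamma_D$. Suppose that $e_{\nabla y}(\nabla u)=0$, or that $\tilde y\defas y+u\in\SM$ and $(\nabla\tilde y)^T\nabla\tilde y=(\nabla y)^T\nabla y$. Then $u=0$.
\end{lemma}

\begin{proof}
Locally $y$ is a $C^1$ diffeomorphism. The gradient of $u\circ y^{-1}$ is skew-symmetric in the first case and lies in $SO(d)-\Id$ in the second, so it is locally constant. Since $\Omega$ is connected, $u=Ay+b$ with $A$ skew-symmetric or in $SO(d)-\Id$. In both cases $A\ne0$ implies $\operatorname{rank}A\ge2$. Extend $y$ to a $C^1$ map on $\R^d$. If $A\neq0$, then $\nabla u=A\nabla y$ has rank at least two on $\ol\Omega$. The zeros of $u$ in $\ol\Omega$ then lie locally in $C^1$ submanifolds of dimension $d-2$, which contradicts $\haus(\Gamma_D)>0$. Thus $A=0$, and then $b=0$.
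\end{proof}

Inequality \eqref{korn1} below is of the type studied by \textsc{Neff} \cite{Neff} and \textsc{Pompe} \cite{Pompe}, with a uniform constant as in \cite{MR}. For our coefficients it follows from the classical inequality by passing to covariant components, as is customary in curvilinear coordinates \cite{Ciarlet}.

\begin{proposition}[Korn inequalities on sublevels]\label{prop:korn}
For $y,\tilde y\in\SM$ and $u\in H^1(\Omega;\R^d)$,
\begin{align}
\|u\|_{H^1}&\le C_M\big(\|e_{\nabla y}(\nabla u)\|_{L^2}+\|u\|_{L^2(\Gamma_D)}\big),\label{korn1}\\
\|\tilde y-y\|_{H^1}&\le C_M\big(\|E(\nabla y,\nabla\tilde y)\|_{L^2}+\|\tilde y-y\|_{L^2(\Gamma_D)}\big).\label{korn2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1 (Linear inequality):} If \eqref{korn1} fails, there are $y_n\in\SM$ and $u_n$ with $\|u_n\|_{H^1}=1$ for which the bracket tends to zero. We may assume that $y_n\to y\in\SM$ in $C^1$ and $u_n\weakly u$ in $H^1$. With $F\defas\nabla y$ we have $e_F(\nabla u_n)\to0$ in $L^2$, so $u=0$ by Lemma~\ref{lem:rigid}. The functions $v_n\defas F^Tu_n$ satisfy
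\[
\|\nabla v_n-F^T\nabla u_n\|_{L^2}\le\|\nabla^2y\|_{L^p}\|u_n\|_{L^{2p/(p-2)}}\to0,
\]
because $H^1$ embeds compactly into $L^{2p/(p-2)}$ for $p>d$. Hence $v_n$ and $\sym\nabla v_n$ tend to zero in $L^2$, and so does $\nabla v_n$ by Korn's second inequality. As $F^{-1}$ is bounded, $u_n\to0$ in $H^1$, a contradiction.

\emph{Step 2 (Nonlinear inequality):} Put $u\defas\tilde y-y$. For $\lambda=0$, \eqref{korn2} is \eqref{korn1}. Let $\lambda=1$. Since $|E(\nabla y,\nabla\tilde y)-e_{\nabla y}(\nabla u)|\le|\nabla u|^2$, \eqref{korn2} follows from \eqref{korn1} by absorption if $\|\nabla u\|_{L^\infty}\le\delta_M$ with $\delta_M$ small. The pairs in $\SM\times\SM$ with $\|\nabla u\|_{L^\infty}\ge\delta_M$ form a compact subset of $C^1\times C^1$. On this set the bracket in \eqref{korn2} is continuous and, by Lemma~\ref{lem:rigid}, positive. It is therefore bounded away from zero, while the left-hand side is bounded.
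\end{proof}

\section{Existence of time-discrete solutions}\label{sec:discrete}

\begin{proposition}[Solvability of both steps]\label{prop:exist}
Given $y^{k-1}\in\Y{(k-1)\tau}$ and $\theta^{k-1}\in L^2_+(\Omega)$, the minimizers $y^k$ and $\theta^k$ exist. For all $z\in W^{2,p}(\Omega;\R^d)$ vanishing on $\Gamma_D$,
\begin{equation}\label{ELmech}
\int_\Omega\partial_GH(\nabla^2y^k)\tdot\nabla^2z+\sigma^k:\nabla z\di x=\langle\ell^k,z\rangle,
\end{equation}
where $\sigma^k\defas\partial_FW(F^k,\theta^{k-1})+\frac2\tau\big(\lambda F^k+(1-\lambda)F^{k-1}\big)(V^kE^k)$.
\end{proposition}

\begin{proof}
The set $\Y{k\tau}$ contains $h^k$. By \ref{Clip} and \eqref{sublinear},
\begin{equation}\label{coercive}
\mathcal J_k(y)\ge\tfrac12\M(y)-C\big(1+\M(y^{k-1})\big).
\end{equation}
A minimizing sequence thus lies in some $\SM$, and a subsequence converges in $C^1$ and weakly in $W^{2,p}$. Along it $\G$ is lower semicontinuous and all other terms converge, so $y^k$ exists. As $\det\nabla y^k$ is bounded away from zero, $y^k+\eps z$ is admissible for small $|\eps|$. Differentiating at $\eps=0$ gives \eqref{ELmech}. Finally, $\Xi^k\in L^\infty(\Omega)$, and $\mathcal K^k$ is bounded and uniformly positive definite. By \eqref{Win}, $\mathcal T_k$ is then continuous, convex, and coercive on $H^1_+(\Omega)$, so $\theta^k$ exists.
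\end{proof}

\begin{proposition}[Mechanical bounds]\label{prop:mech}
Assume {\rm\ref{B}}, or replace $T$ by $T'\le T_0$ with $T_0>0$ small enough. Then there are $M$ and $C$ such that, for all small $\tau$, all $y^k$ lie in $\SM$ and
\begin{equation}\label{mechbound}
\frac1\tau\sum_k\big(\|E^k\|_{L^2}^2+\|y^k-y^{k-1}\|_{H^1}^2\big)\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $M\ge1$, to be fixed below, and let $L$ be a constant for which the property in \ref{B} holds on $\SM$. Constants $C$ and $C_L$ do not otherwise depend on $M$, whereas $\tau$ is taken small depending on both $M$ and $L$. Set $m_k\defas1+\max_{j\le k}\M(y^j)$ and assume inductively that $m_{k-1}\le M$.

\emph{Step 1 (Comparison):} Take $\tilde y$ from \eqref{transport} with $y=y^{k-1}$ and $\eps=\tau$. Then $|E(F^{k-1},\nabla\tilde y)|\le3L\tau|F^{k-1}|^2$, and $\|\tilde y-y^{k-1}\|_{H^1}\le C_L\tau(1+\|F^{k-1}\|_{L^2})$ by Poincar\'e's inequality. Using \ref{Clip} and $r\ge4$, we obtain
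\begin{equation}\label{compare}
\mathcal J_k(y^k)\le\mathcal J_k(\tilde y)\le\M(y^{k-1})+C_L\tau m_{k-1}.
\end{equation}
With \eqref{coercive} this gives the rough bound $\M(y^k)\le CM$. Hence \eqref{korn2} yields
\begin{equation}\label{increment}
\|y^k-y^{k-1}\|_{H^1}^2\le C_M\big(\|E^k\|_{L^2}^2+\tau^2\big).
\end{equation}

\emph{Step 2 (Coupling term):} By \eqref{taylor}, \eqref{increment}, and \eqref{Sbound}, the coupling integral in $\mathcal J_k(y^k)$ is bounded in modulus by
\[
\|S^k\|_{L^2}\|E^k\|_{L^2}+C_M\big(\|E^k\|_{L^2}^2+\tau^2\big)\le\frac{c_0}{2\tau}\|E^k\|_{L^2}^2+C\tau m_{k-1},
\]
provided $C_M\tau\le\min\{c_0/4,1\}$. The constant $C_M$ has now disappeared. The viscous term in $\mathcal J_k(y^k)$ is at least $\frac{c_0}\tau\|E^k\|_{L^2}^2$, so \eqref{compare} becomes
\begin{equation}\label{onestep}
\M(y^k)+\frac{c_0}{2\tau}\|E^k\|_{L^2}^2\le\M(y^{k-1})+\langle\ell^k,y^k-y^{k-1}\rangle+C_L\tau m_{k-1}.
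\end{equation}
The same holds for all earlier steps.

\emph{Step 3 (Summation):} Since $\ell$ is of class $W^{1,1}$, summation by parts and \eqref{sublinear} give, for $i\le k$,
\[
\sum_{j=1}^i\langle\ell^j,y^j-y^{j-1}\rangle\le C\max_{j\le k}\|y^j\|_{H^1}\le\tfrac12m_k+C .
\]
We sum \eqref{onestep} up to $i$ and maximize over $i\le k$. This gives $m_k\le C_1+2C_L\tau\sum_{j<k}m_j$, where $C_1\ge m_0$ depends only on the data. As the same holds for smaller indices,
\[
m_k\le C_1(1+2C_L\tau)^k\le C_1\exp(2C_Lk\tau).
\]
Under \ref{B}, $L$ is independent of $M$, and we choose $M\defas C_1\exp(2C_LT)$. Otherwise we choose $M\defas2C_1$, take $L$ from Remark~\ref{rem:local}, and require $\exp(2C_LT_0)\le2$. In both cases $m_k\le M$, which closes the induction. Summing \eqref{onestep} and \eqref{increment} over all $k$ proves \eqref{mechbound}.
\end{proof}

Until the end of Section~\ref{sec:limit} we work in the situation of Proposition~\ref{prop:mech}, write $T$ for the time horizon, and allow constants to depend on $M$. All $F^k$ take values in a fixed compact subset of $GL^+(d)$. In particular, $S^k$ is bounded, $c\le\mathcal K^k\le C$, and $\ol\Xi_\tau$ is bounded in $L^1(Q)$ by \eqref{mechbound}.

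\begin{proposition}[Thermal bounds]\label{prop:therm}
For small $\tau$ and all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{ELheat}
\int_\Omega\Big(\frac{w^k-w^{k-1}}\tau-\Xi^k\Big)\varphi+\mathcal K^k\nabla\theta^k\cdot\nabla\varphi\di x+\kappa\int_\Gamma(\theta^k-\theta_\flat^k)\varphi\di\haus=0 .
\end{equation}
Moreover, $\ol w_\tau$ and $\ol\theta_\tau$ are bounded in $L^s(Q)\cap L^\varrho(I;W^{1,\varrho})$ for $s$ and $\varrho$ as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
\emph{Step 1 (Euler--Lagrange equation):} We argue as in \cite{BFK}. By Young's inequality, \eqref{Sbound}, and \eqref{Win},
\[
\tau\Xi^k\ge\frac{2c_0}\tau|E^k|^2-|S^k||E^k|\ge-C\tau|S^k|^2\ge-C\tau\theta^{k-1}\ge-w^{k-1}
\]
for small $\tau$. Extend $\mathcal T_k$ to $H^1(\Omega)$ by setting $\Win=0$ for negative temperatures. Since $w^{k-1}+\tau\Xi^k\ge0$ and $\theta^k_\flat\ge0$, no term in \eqref{thermstep} increases when $\theta$ is replaced by its positive part. So $\theta^k$ minimizes $\mathcal T_k$ on all of $H^1(\Omega)$, and \eqref{ELheat} follows.

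\emph{Step 2 (Weighted estimate):} For $k\ge1$, \eqref{Win} and the chain rule give $w^k\in H^1(\Omega)$ and $\nabla w^k=a\nabla\theta^k+b$ with $c_0\le a\le C_0$ and $|b|\le C|\nabla^2y^k|$. (To avoid $\theta=0$, differentiate $\Win(F^k,\theta^k+\eps)$ and pass to weak limits.) Consequently,
\begin{equation}\label{gradw}
|\nabla\theta^k|\le C(|\nabla w^k|+|\nabla^2y^k|),\qquad\mathcal K^k\nabla\theta^k\cdot\nabla w^k\ge c|\nabla w^k|^2-C|\nabla^2y^k|^2 .
\end{equation}
Following \cite{BG,MR}, fix a small $\eta>0$ and define $\chi$ by $\chi(0)=0$ and $\chi'(w)=1-(1+w)^{-\eta}$. On $\R_+$ we have $0\le\chi',\chi''\le1$ and $\frac w2-C_\eta\le\chi(w)\le w$. Testing \eqref{ELheat} with $\tau\chi'(w^k)$ and using the convexity of $\chi$, we find
\[
\int_\Omega\chi(w^k)-\chi(w^{k-1})+c\tau\chi''(w^k)|\nabla w^k|^2\di x\le C\tau\big(1+\|\Xi^k\|_{L^1}+\|\theta^k_\flat\|_{L^1(\Gamma)}\big).
\]
The right-hand sides have a bounded sum. Hence $v\defas(1+\ol w_\tau)^{(1-\eta)/2}$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)$.

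\emph{Step 3 (Interpolation):} The Gagliardo--Nirenberg inequality $\int_\Omega|v|^{2+4/d}\di x\le C\|v\|_{H^1}^2\|v\|_{L^2}^{4/d}$ bounds $\ol w_\tau$ in $L^s(Q)$ for $s=(1-\eta)\frac{d+2}d$. Since $|\nabla\ol w_\tau|=\frac2{1-\eta}(1+\ol w_\tau)^{(1+\eta)/2}|\nabla v|$, H\"older's inequality bounds $\nabla\ol w_\tau$ in $L^\varrho(Q)$ for $\frac1\varrho=\frac12+\frac{1+\eta}{2s}$. As $\eta\to0$, these exponents tend to $\frac{d+2}d$ and $\frac{d+2}{d+1}$. The bounds pass to $\ol\theta_\tau$ by \eqref{Win} and \eqref{gradw}.
\end{proof}

\section{Convergence of time-discrete solutions}\label{sec:limit}

Subsequences are not relabeled.

\begin{lemma}[Compactness]\label{lem:compact}
There is a pair $(y,\theta)$ with the regularity, sign, and initial and boundary values required in Definition~\ref{def:weak} such that, along a subsequence, \eqref{convtheta} and the first part of \eqref{convy} hold. Moreover, $y\in C(I;C^1(\ol\Omega))$, $\hat y_\tau(t)\weakly y(t)\in\SM$ in $W^{2,p}$ for every $t$, and
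\[
\partial_t\hat y_\tau\weakly\partial_ty\ \text{ in }L^2(I;H^1),\qquad\hat w_\tau\to\Win(\nabla y,\theta)\ \text{ in }L^1(Q),\qquad\ul\theta_\tau\to\theta\ \text{ a.e.\ in }Q.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mech}, $\hat y_\tau$ is bounded in $H^1(I;H^1)$ and takes values in a closed ball of $W^{2,p}$. This ball is compact in $C^1$, so the $H^1$ and $C^1$ distances are uniformly equivalent on it. The Arzel\`a--Ascoli theorem gives $\hat y_\tau\to y$ in $C(I;C^1(\ol\Omega))$. Since $\ol y_\tau(t)$ and $\ul y_\tau(t)$ lie in $\SM$ and are values of $\hat y_\tau$ at times within $\tau$ of $t$, all claims on $y$ follow.

By \eqref{ELheat} and Proposition~\ref{prop:therm},
\[
\sum_k\Big|\int_\Omega(w^k-w^{k-1})\varphi\di x\Big|\le C\|\varphi\|_{W^{1,\infty}}\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\]
Fix a ball $B\Subset\Omega$ and mollify $\ol w_\tau$ in space at a small scale $\eps$. By the last estimate, the mollified functions are bounded in $BV((0,T)\times B)$ for fixed $\eps$, hence precompact in $L^1$. They differ from $\ol w_\tau$ by at most $\eps\|\nabla\ol w_\tau\|_{L^1(Q)}\le C\eps$ in $L^1(I\times B)$. So $\ol w_\tau$ is precompact in $L^1(I\times B)$. By the bound in $L^s(Q)$ with $s>1$, a subsequence converges in $L^1(Q)$ to some $w\ge0$.

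Define $\theta\ge0$ by $\Win(\nabla y,\theta)=w$. For small $\tau$, \eqref{Win} gives
\[
c_0|\ol\theta_\tau-\theta|\le|\ol w_\tau-w|+C|\nabla\ol y_\tau-\nabla y|,
\]
so $\ol\theta_\tau\to\theta$ in $L^1(Q)$. By continuity of translations, also $\ul\theta_\tau\to\theta$ and $\ul w_\tau\to w$ in $L^1(Q)$. The same then holds for the convex combinations $\hat\theta_\tau$ and $\hat w_\tau$. Together with Proposition~\ref{prop:therm} and $\theta_0\in L^2\subset L^s$, this implies \eqref{convtheta}.
\end{proof}

\begin{proposition}[Mechanical equation and strain rates]\label{prop:strong}
The pair $(y,\theta)$ satisfies \eqref{weakmech}, and $u_\tau\defas\partial_t\hat y_\tau-\partial_ty\to0$ in $L^2(I;H^1)$.
\end{proposition}

\begin{proof}
Write $F=\nabla y$, $\dot F=\partial_t\nabla y$, and $\sigma\defas\partial_FW(F,\theta)+\partial_{\dot F}R(F,\dot F,\theta)$.

\emph{Step 1 (Stresses):} We know that $\ol F_\tau,\ul F_\tau\to F$ uniformly and $\nabla u_\tau\weakly0$ in $L^2(Q)$. Moreover, $\ol V_\tau\to V(F^TF,\theta)$ and $\partial_FW(\ol F_\tau,\ul\theta_\tau)\to\partial_FW(F,\theta)$ boundedly and almost everywhere. For both values of $\lambda$ it follows that
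\begin{equation}\label{expansion}
\tau^{-1}\ol E_\tau=e_F(\dot F)+e_F(\nabla u_\tau)+o(1),\qquad\ol\sigma_\tau=\sigma+2F\big(\ol V_\tau e_F(\nabla u_\tau)\big)+o(1),
\end{equation}
where $o(1)\to0$ strongly in $L^2(Q)$. In particular, $\ol\sigma_\tau\weakly\sigma$ in $L^2(Q)$. By \ref{H} we may assume that $\Sigma_\tau\defas\partial_GH(\nabla^2\ol y_\tau)\weakly\Sigma$ in $L^{p/(p-1)}(Q)$. Define
\[
\mathcal P_\tau(z)\defas\int_Q\ol\sigma_\tau:\nabla z\di x\di t-\int_I\langle\ol\ell_\tau,z\rangle\di t,\qquad\mathcal R_\tau(z)\defas\mathcal P_\tau(z)+\int_Q\Sigma_\tau\tdot\nabla^2z\di x\di t
\]
on $L^2(I;H^1)$ and on $X\defas L^p(I;W^{2,p})$, respectively. These functionals converge weakly to the functionals $\mathcal P$ and $\mathcal R$ formed with $\sigma$, $\ell$, and $\Sigma$. By \eqref{ELmech}, $\mathcal R_\tau(z)$ depends only on the values of $z$ on $I\times\Gamma_D$, and hence so does $\mathcal R(z)$. Note also that $\ol h_\tau\to h$ and $\partial_t\hat h_\tau\to\partial_th$ in $X$, since $\partial_t\hat h_\tau$ consists of the local means of $\partial_th$.

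\emph{Step 2 (Minty's trick):} We have $\mathcal R_\tau(y-\ol y_\tau)=\mathcal R_\tau(h-\ol h_\tau)\to0$ and $\mathcal P_\tau(y-\ol y_\tau)\to0$. Thus $\int_Q\Sigma_\tau\tdot\nabla^2(y-\ol y_\tau)\di x\di t\to0$. For $Z\in L^p(Q;\R^{d\times d\times d})$ we integrate the inequality
\[
H(\nabla^2y+Z)\ge H(\nabla^2\ol y_\tau)+\Sigma_\tau\tdot\big(\nabla^2(y-\ol y_\tau)+Z\big)
\]
and obtain, by lower semicontinuity, $\int_QH(\nabla^2y+Z)-H(\nabla^2y)-\Sigma\tdot Z\di x\di t\ge0$. As $H$ is $C^1$, this forces $\Sigma=\partial_GH(\nabla^2y)$, which proves \eqref{weakmech}.

\emph{Step 3 (Backward and forward differences):} By convexity, $\G(y^k)-\G(y^{k-1})$ is at most $\int_\Omega\partial_GH(\nabla^2y^k)\tdot\nabla^2(y^k-y^{k-1})\di x$. Summing over $k$ gives
\begin{equation}\label{backward}
\G(\hat y_\tau(T))-\G(y_0)+\mathcal P_\tau(\partial_t\hat y_\tau)\le\mathcal R_\tau(\partial_t\hat y_\tau)=\mathcal R_\tau(\partial_t\hat h_\tau).
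\end{equation}
Next, extend $y$ and $h$ beyond $T$ by their final values, and let $D_\eps y(t)\defas\frac1\eps(y(t+\eps)-y(t))$. Then $D_\eps y\in X$. By convexity, $\G(y(t+\eps))-\G(y(t))$ is at least $\eps\int_\Omega\Sigma(t)\tdot\nabla^2D_\eps y(t)\di x$. Integrating over $I$ gives
\begin{equation}\label{forward}
\G(y(T))-\frac1\eps\int_0^\eps\G(y(t))\di t+\mathcal P(D_\eps y)\ge\mathcal R(D_\eps y)=\mathcal R(D_\eps h).
\end{equation}
As $\eps\to0$, we have $D_\eps y\to\partial_ty$ in $L^2(I;H^1)$ and $D_\eps h\to\partial_th$ in $X$. Weak lower semicontinuity yields $\liminf_{\tau\to0}\G(\hat y_\tau(T))\ge\G(y(T))$ and $\liminf_{t\to0}\G(y(t))\ge\G(y_0)$. Therefore \eqref{backward} and \eqref{forward} imply
\[
\limsup_{\tau\to0}\mathcal P_\tau(\partial_t\hat y_\tau)\le\mathcal R(\partial_th)+\G(y_0)-\G(y(T))\le\mathcal P(\partial_ty).
\]
In other words, $\limsup_{\tau\to0}\mathcal P_\tau(u_\tau)\le0$.

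\emph{Step 4 (Strong convergence):} By \eqref{expansion} and the strong convergence of $\ol\ell_\tau$,
\[
\mathcal P_\tau(u_\tau)=\mathcal P(u_\tau)+\int_Q\ol V_\tau[e_F(\nabla u_\tau)]\di x\di t+o(1),
\]
and $\mathcal P(u_\tau)\to0$. Hence $e_F(\nabla u_\tau)\to0$ in $L^2(Q)$. On $I\times\Gamma_D$ we have $u_\tau=\partial_t\hat h_\tau-\partial_th\to0$ in $L^2$. We conclude by applying \eqref{korn1} at almost every time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:exist}. In the situations of (ii) and (iii), Proposition~\ref{prop:mech} applies. Lemma~\ref{lem:compact} and Proposition~\ref{prop:strong} then give \eqref{convy}, \eqref{convtheta}, and \eqref{weakmech}. It remains to check \eqref{weakheat}. We test \eqref{ELheat} with $\varphi(t)$ and integrate by parts in time:
\[
\int_Q\ol{\mathcal K}_\tau\nabla\ol\theta_\tau\cdot\nabla\varphi-\ol\Xi_\tau\varphi-\hat w_\tau\partial_t\varphi\di x\di t+\kappa\int_I\int_\Gamma(\ol\theta_\tau-\ol\theta_{\flat,\tau})\varphi\di\haus\di t=\int_\Omega w^0\varphi(0)\di x .
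\]
The coefficients $\ol{\mathcal K}_\tau$, $\ol V_\tau$, and $\ol S_\tau$ converge boundedly and almost everywhere. By \eqref{expansion} and Proposition~\ref{prop:strong}, $\tau^{-1}\ol E_\tau\to e_F(\dot F)$ in $L^2(Q)$. In view of \eqref{S}, this gives
\[
\ol\Xi_\tau\to2R(F,\dot F,\theta)+\partial_F\Wc(F,\theta):\dot F\qquad\text{in }L^1(Q).
\]
The other terms converge by Lemma~\ref{lem:compact}, by \eqref{convtheta} with some $\varrho>1$, and by the weak continuity of the trace.
\end{proof}

\section{Time-dependent boundary data}\label{sec:boundary}

We call $h$ a \emph{$W^{2,p}$-motion} if it extends to a family of bijections of $\R^d$ which, together with their inverses, belong to $W^{1,\infty}(I;W^{2,p}(B;\R^d))$ for every ball $B$. This is the local reading of the hypothesis in \cite{BFHKM}. We define $W^{2,\infty}$-motions in the same way.

Moving the boundary values by composition is an idea of \textsc{Francfort and Mielke} \cite{FM}. For second-grade materials it was used by \textsc{Eiter and Schmeller} \cite{ES}, who assume $C^2$ data and $r\ge2p$.

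\begin{proposition}[Validity of \ref{B}]\label{prop:B}
Condition {\rm\ref{B}} holds in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $h(t)=A(t)h(0)+b(t)$ with Lipschitz maps $A\colon I\to GL^+(d)$ and $b\colon I\to\R^d$.
\item $h$ is a $W^{2,\infty}$-motion, and $r\ge2p$ or $\Gamma_D=\Gamma$.
\item $h$ is a $W^{2,p}$-motion, and $q$ and $r$ are sufficiently large in terms of $p$ and $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\in\Y t$, $F\defas\nabla y$, and $m\defas1+\M(y)$.

\emph{Step 1 (Reduction):} It suffices to find $z\in W^{2,p}$ with $z=h(t+\eps)-h(t)$ on $\Gamma_D$ and
\begin{equation}\label{lift}
|\nabla z\,F^{-1}|\le C\eps,\qquad\|\nabla^2z\|_{L^p}\le C\eps m^{1/p}.
\end{equation}
Indeed, for small $\eps$, passing from $y$ to $\tilde y\defas y+z$ changes $F$ by at most $C\eps|F|$ and $\det F$ by at most $C\eps\det F$. By \ref{Wlow} and \ref{Wlip}, $\Wel$ changes by at most $C\eps(1+\Wel(F))$. By \ref{H} and H\"older's inequality, $\G$ changes by at most $C\eps m$.

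We choose $v\colon\R^d\to\R^d$ with $v\circ h(t)=h(t+\eps)-h(t)$ on $\Omega$. In case (a), $v$ can be taken affine with $|\nabla v|\le C\eps$. Otherwise we multiply $(h(t+\eps)-h(t))\circ h(t)^{-1}$ by a fixed cut-off function equal to one on $h(Q)$. The norm of $v$ is then at most $C\eps$, in $W^{2,\infty}(\R^d)$ in case (b) and in $W^{2,p}(\R^d)$ in case (c).

\emph{Step 2 (Cases (a) and (b)):} Take $z\defas v\circ y$. By the chain rule,
\begin{equation}\label{compose}
\nabla(v\circ y)F^{-1}=\nabla v(y),\qquad\|\nabla^2(v\circ y)\|_{L^p}\le C\|\nabla v\|_{L^\infty}m^{1/p}+C\|\nabla^2v\|_{L^\infty}\|F\|_{L^{2p}}^2 .
\end{equation}
This settles (a). For (b) we need $\|F\|_{L^{2p}}^2\le Cm^{1/p}$, which is clear if $r\ge2p$. If $\Gamma_D=\Gamma$, we note that $y$ is an open map on $\Omega$. So $|y|$ is maximal on $\Gamma$, and $\|y\|_{L^\infty}\le C$. The claim then follows from the Gagliardo--Nirenberg inequality $\|\nabla y\|_{L^{2p}}^2\le C\|y\|_{L^\infty}(\|\nabla^2y\|_{L^p}+\|y\|_{L^\infty})$.

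\emph{Step 3 (Case (c)):} Define $\gamma$ by $\frac1\gamma=\frac1q+\frac{d-1}r$. We take $q$ and $r$ so large that $\alpha\gamma>d$ and that $\beta\defas(\alpha\gamma-d)^{-1}$ satisfies $\frac{\beta d}{p-d}+\frac2r\le\frac1p$.

Let $\varsigma(x)$ be the least singular value of $F(x)$, and $\delta\defas\min\varsigma$. Since $\varsigma\ge|F|^{1-d}\det F$, Young's inequality gives $\int_\Omega\varsigma^{-\gamma}\di x\le Cm$. The $\alpha$-H\"older seminorm of $\varsigma$ is at most $Cm^{1/p}$. So if $\delta\le1$, then $\varsigma\le2\delta$ on a set of measure at least $c(\delta m^{-1/p})^{d/\alpha}$, and it follows that $\delta^{d-\alpha\gamma}\le Cm$. In any case, $|F^{-1}|\le Cm^\beta$.

Let $v_\rho$ be the mollification of $v$ at scale $\rho\defas m^{-\beta/\alpha}$, and set
\[
z\defas v_\rho\circ y+(v-v_\rho)\circ h(t).
\]
This function has the required boundary values. We have $|\nabla v_\rho|\le C\eps$ and $|\nabla(v-v_\rho)|\le C\eps\rho^\alpha=C\eps m^{-\beta}$, which gives the first bound in \eqref{lift}. The second summand of $z$ has norm at most $C\eps$ in $W^{2,p}(\Omega)$. For the first summand we use \eqref{compose} together with
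\[
\|\nabla^2v_\rho\|_{L^\infty}\|F\|_{L^{2p}}^2\le C\eps\rho^{-d/p}m^{2/r}\le C\eps m^{1/p}.\qedhere
\]
\end{proof}

\begin{remark}[The competitor of \cite{BFHKM}]\label{rem:example}
The last term in \eqref{compose} is not accounted for in \cite{BFHKM}, and it can destroy \eqref{transport}. Let $d=2$, $(p,q,r)=(4,8,6)$, $\Wel(F)=|F|^6+(\det F)^{-8}$, $H(G)=|G|^4$, $\Omega=(0,1)^2$, and $\Gamma_D=(0,1)\times\{0\}$. Take
\[
h(t,x)=\big(x_1,\ x_2+t\psi(x_1)\zeta(x_2)\big),
\]
where $\zeta\in C_c^\infty(\R)$ equals one on $[0,1]$ and $0\ne\psi\in C_c^\infty((\frac12,1))$ is small. Each $h(t)$ is a smooth diffeomorphism equal to the identity outside a compact set. For $N\ge1$, the shear $y(x)=(x_1+Nx_2,x_2)$ lies in $\Y0$ and has $\M(y)\le CN^6$. However, $\tilde y=h(\eps)\circ h(0)^{-1}\circ y$ satisfies
\[
\M(\tilde y)\ge\int_0^{1/2}\!\!\int_0^1\big|\eps N^2\psi''(x_1+Nx_2)\big|^4\di x_2\di x_1=\tfrac12\eps^4N^7\|\psi''\|_{L^4}^4 .
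\]
For any $L$ and $\eps$, this competitor violates \eqref{transport} once $N$ is large. The example concerns the comparison estimate only. It does not show that convergence fails.
\end{remark}

\end{document}
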